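# The mean-field Heisenberg limit theorems on bounded-degree expanders, with exact rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkpatrick and Meckes proved subcritical, critical and supercritical limit theorems for the total spin of the Heisenberg model on the complete graph. We prove all three for the $O(N)$ model, $N\ge2$, on every regular graph with a spectral gap and sufficiently large constant degree. We determine the order of the total variation error, with matching upper and lower bounds, uniformly through the phase transition. On the complete graph this improves the best known subcritical rate from $n^{-1/2}$ to the optimal $n^{-1}$. We also compute the first correction to the critical temperature.

## 1. Introduction and results

Fix $N\ge2$ and let $\nu$ be the uniform probability measure on $\mathbb S^{N-1}$. For $0<\lambda<1$, let $\mathcal A(\lambda,d)$ be the set of symmetric matrices $A$, of any size $n$, with

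$$0\le A_{ij}\le 1/d,\qquad \sum_jA_{ij}=1,\qquad \lambda_2\le\lambda .$$

Here $1=\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $A$. Note that $n\ge d$. The main example is the adjacency matrix of a $d$-regular expander, divided by $d$. Bipartite graphs are allowed, and nothing is assumed about local structure. We study

$$d\mathbb P_{A,\beta}\propto\exp\Big(\frac\beta2\sum_{i,j}A_{ij}\,\sigma_i\cdot\sigma_j\Big)\,d\nu^{\otimes n},\qquad S=\sum_i\sigma_i,\qquad m=S/n .$$

The model of Kirkpatrick and Meckes [KM] is the case $N=3$, $A_{ij}=1/n$.

### Previous results

On the complete graph the critical point is $\beta=N$. There $n^{1/4}m$ converges to the law with density proportional to $\exp(-N^2|y|^4/(4N+8))$ [DN]. The known error bounds are as follows.

| Regime | [KM] | Best subsequent bound |
|---|---|---|
| $\beta<N$ | $n^{-1/2}\log n$, smooth test functions | $n^{-1/2}$, Wasserstein ([KN] with [FK]; see [GPZ]) |
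| $\beta=N$ | $n^{-1/2}\log n$, smooth test functions | $n^{-1/2}$, Wasserstein [GPZ] |
| $\beta>N$ | $(\log n/n)^{1/4}$, bounded-Lipschitz | $n^{-1/2}$, Kolmogorov and Wasserstein [SZ, TT1, TT2] |

These are upper bounds at fixed $\beta$.

On other graphs, the closest results concern the Ising model. Deb and Mukherjee [DM] treat regular graphs with a spectral gap. They require $d\gg\sqrt n$ at low temperature and $d\gg\sqrt n\log n$ at criticality. Prodromidis and Sly [PS] find the critical law at bounded degree for random regular and Erdős–Rényi graphs. I know of no earlier critical limit theorem for $O(N)$ models on arbitrary bounded-degree expanders.

### New results

The critical point now depends on $A$, so we first define it. Put $B=A-\frac1n\mathbf 1\mathbf 1^T$, and for $h\in\mathbb R^N$ let

$$d\mu_{h,\beta}\propto\exp\Big(\frac\beta2\sum_{i,j}B_{ij}\,\sigma_i\cdot\sigma_j+h\cdot S\Big)\,d\nu^{\otimes n},\qquad M(h,\beta)=\mathbb E_{\mu_{h,\beta}}m .$$

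By rotation invariance, $M(h,\beta)=\gamma_\beta(|h|)h/|h|$, where $\gamma_\beta:\mathbb R\to(-1,1)$ is an odd increasing bijection. Let $h_\beta$ be its inverse, and define

$$\Phi(s)=\int_0^sh_\beta(r)\,dr-\frac{\beta s^2}2=\frac a2s^2+us^4+u_6s^6+\cdots .$$

Let $\beta_c=\beta_c(A)$ be the smallest nonnegative zero of $a=a(\beta)$.

We say that $Y$ has law $\pi$ **with exact rate** $\varepsilon$ if

$$c\,\varepsilon\le d_{TV}(Y,\pi)\le d_{TV}(Y,\pi)+W_1(Y,\pi)\le C\varepsilon,$$

where $W_1$ is the Wasserstein distance. All constants, including those in $\asymp$ and $O(\cdot)$, depend only on $N$, $\lambda$ and the bound $b$ below.

**Theorem 1.** Let $b>N$, let $k=k(N,b)$ be the integer defined in (6), and assume

$$b\,\lambda^{1/k}<N.\tag{1}$$

There are constants $d_0,K$ such that the following holds for all $d\ge d_0$, $A\in\mathcal A(\lambda,d)$ and $\beta\in[0,b]$.

The function $a$ has exactly one zero $\beta_c$ in $[0,b]$, and $0<\beta_c<b$. With $\delta=\beta-\beta_c$, we have $a\asymp-\delta$ and $u\asymp1$. Moreover:

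1. If $\delta\le-K/\sqrt n$, then $\sqrt{an}\,m$ is standard Gaussian in $\mathbb R^N$ with exact rate $1/(n\delta^2)$.
2. If $|\delta|\le K/\sqrt n$, then $n^{1/4}m$ has density proportional to $\exp(-\frac12\sqrt n\,a|y|^2-u|y|^4)$ with exact rate $1/\sqrt n$.
3. If $\delta\ge K/\sqrt n$, then $\Phi$ has a unique minimizer $m_*$ in $[0,1)$, and $m_*^2\asymp\Phi''(m_*)\asymp\delta$. The variable $\sqrt{n\Phi''(m_*)}\,(|m|-m_*)$ is standard Gaussian with exact rate $1/(\sqrt n\,\delta)$.

Part 2 also holds for any larger fixed $K$, for large $n$ and with constants depending on $K$.

The direction of $m$ is uniform and independent of $|m|$, so part 3 describes the whole vector.

**The range of (1).** The integer $k(N,b)$ is nondecreasing in $b$. Hence every $\lambda<1$ admits some $b>N$. For any positive spectral gap, the theorem therefore covers the whole disordered phase, the critical window and an interval of the ordered phase. Conversely, every $b$ is allowed when $\lambda$ is small. In particular, every $\beta$ is covered on the complete graph and on Ramanujan graphs of large enough degree. We do not treat arbitrarily large $\beta$ at fixed $\lambda$, small degrees, or $N=1$.

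**Theorem 2.** If in addition $A$ has zero diagonal, then

$$\beta_c=N\Big(1+\frac1n\sum_{j\ge2}\frac{\lambda_j^2}{1-\lambda_j}\Big)+O(d^{-3/2}+n^{-1}).$$

**Corollary 3.** Fix $\lambda<1$. Consider simple $d_n$-regular graphs on $n\to\infty$ vertices, with $\lambda_2\le\lambda$ and $d_n\ge d_0(N,\lambda)$. At $\beta=N$, the vector $n^{1/4}m$ converges to the complete-graph critical law if and only if $d_n/\sqrt n\to\infty$.

**The complete graph.** Here $B=0$. Thus $a=N-\beta$, $\beta_c=N$, $u=N^2/(4N+8)$ and $m_*=\gamma_0(\beta m_*)$. At fixed $\beta$, the three exact rates are $n^{-1}$, $n^{-1/2}$ and $n^{-1/2}$. This compares with [KM] as follows.

- The subcritical rate, which [KM] expected to be sharp up to the logarithm, is not sharp.
- Their supercritical statistic $\sqrt n(|m|^2/m_*^2-1)$ equals $2\sqrt n\,\varepsilon(Y+\varepsilon Y^2/2)$. Here $Y$ is the variable in part 3 and $\varepsilon=(nm_*^2\Phi''(m_*))^{-1/2}$. So this statistic is also Gaussian up to $O(n^{-1/2})$ in total variation.
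- For $N=3$, the critical limit of $n^{-3/2}|S|^2$ has density proportional to $t^{1/2}e^{-9t^2/20}$, in agreement with [DN, GPZ]. The power $t^5$ printed in [KM] should be $t^{1/2}$.

**Method.** The main step is to show that $M(h,\beta)$ has $k$ derivatives bounded independently of $n$, even beyond $\beta_c$. We realize Glauber dynamics for $\mu_{h,\beta}$ as a smooth function of $(h,\beta)$ and control its derivatives by an $\ell^q$ Lyapunov function. This is in the spirit of Dobrushin's contraction method, although Dobrushin's condition need not hold. A local limit theorem and exponential tilting, as in Daniels' saddlepoint method [D], then give the density of $m$ with relative error $O(1/n)$.

Throughout, $d$ (and hence $n$) is sufficiently large.

## 2. One spin

Let $\nu_x(d\zeta)\propto e^{x\cdot\zeta}\nu(d\zeta)$. Its mean is $g(x)=\gamma(|x|)x/|x|$, where $\gamma=\gamma_0$, and its covariance is $D(x)=\nabla g(x)$.

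The function $z(r)=\int e^{r\zeta_1}d\nu$ solves $z''+(N-1)z'/r=z$. Since $\gamma=z'/z$,

$$r\gamma'+(N-1)\gamma=r(1-\gamma^2).$$

Differentiating twice gives

$$(r^{N+1}z^2\gamma'')'=-r^Nz^2(4\gamma\gamma'+2r\gamma'^2)<0\qquad(r>0).$$

Thus $\gamma''<0$ on $(0,\infty)$. The eigenvalues of $D(x)$ are $\gamma'(|x|)$ and $\gamma(|x|)/|x|$, and $\gamma'(0)=1/N$. Also $e^{-2|x|}\nu\le\nu_x\le e^{2|x|}\nu$. Hence

$$N^{-1}e^{-2|x|}I\le D(x)\le N^{-1}I.\tag{2}$$

(The upper bound is classical [DLS].) The inverse $h_0$ of $\gamma$ satisfies $h_0''>0$ on $(0,1)$, and the differential equation gives

$$h_0(s)=Ns+\frac{N^2}{N+2}s^3+\frac{N^3(N+8)}{(N+2)^2(N+4)}s^5+O(s^7).\tag{3}$$

**Fourier bounds.** The Fourier transform of $\nu$ satisfies $\hat\nu(\xi)=O(|\xi|^{-(N-1)/2})$, so $\hat\nu\in L^6$. Fix $c_N\in(0,\frac1{2N}]$ with $|\hat\nu(\xi)|\le1-c_N\min(|\xi|^2,1)$. Then

$$|\hat\nu_x(\xi)|\le\exp\big(-c_Ne^{-2|x|}\min(|\xi|^2,1)\big),\qquad\|\hat\nu_x\|_{L^6}\le e^{2|x|}\|\hat\nu\|_{L^6}.\tag{4}$$

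The first bound follows from $\nu_x\ge e^{-2|x|}\nu$. The second follows from $\nu_x^{*3}\le e^{6|x|}\nu^{*3}$ and Plancherel's theorem.

**A smooth sampler.** There is a smooth map $T:\mathbb R^N\times\mathbb S^{N-1}\to\mathbb S^{N-1}$ such that, for $U\sim\nu$,

$$T(x,U)\sim\nu_x,\qquad\text{and hence}\qquad\mathbb E\,\partial_xT(x,U)=D(x).\tag{5}$$

This is Moser's construction [M]. Let $\rho_x=d\nu_x/d\nu$, and let $\phi_x$ be the mean-zero solution of $\Delta\phi_x=1-\rho_x$ on the sphere. Take $T(x,\cdot)$ to be the time-one flow of the vector field $\nabla\phi_x/(1-t+t\rho_x)$. The densities $1-t+t\rho_x$ solve the associated continuity equation, which proves (5).

Finally, we fix the constants

$$H=b+4,\qquad\rho_0=2\big(H+2b+2\sqrt{2bN}\big),\qquad c_0=\tfrac12c_Ne^{-2\rho_0},\qquad k=8+\lceil36/c_0\rceil.\tag{6}$$

## 3. A drift inequality

On $(\mathbb R^N)^n$ and $\mathbb R^n$ we use the normalized norms and inner product

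$$\|w\|_q^q=\frac1n\sum_i|w_i|^q,\qquad\langle v,w\rangle=\frac1n\sum_iv_i\cdot w_i .$$

Let $W$ be $B$ with its diagonal set to zero. Replacing $B$ by $W$ does not change $\mu_{h,\beta}$. Since $|B_{ij}|\le1/d$,

$$|W_{ij}|\le\min\Big(\frac1d,\,A_{ij}+\frac1n\Big),\qquad\Big|\sum_jW_{ij}\Big|\le\frac1d,\qquad\operatorname{spec}W\subset\Big[-2,\,\lambda+\frac1d\Big].\tag{7}$$

In particular, $W$ and $(|W_{ij}|)$ have norm at most $2$ on every $\ell^q$.

Put $\kappa=b/N$. By (1), $\kappa\lambda\le\kappa\lambda^{1/k}<1$. We take $d$ so large that $\kappa(\lambda+1/d)\le\lambda':=(1+\kappa\lambda)/2<1$.

**Lemma 4.** For each $q\in[2,2k]$ there is a function $\Psi(w)\asymp\|w\|_q^q$ with the following property. Let $w,r\in(\mathbb R^N)^n$ and $z\in[0,\infty)^n$. Let $G$ be block diagonal, with symmetric $N\times N$ blocks $0\le G_i\le\kappa I$. Let $\Delta_1,\dots,\Delta_n$ be random vectors with

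$$|\Delta_i|\le z_i,\qquad W\,\mathbb E\Delta=-w+WGw+r.$$

Choose a site $\iota$ uniformly, independently of $\Delta$, and set $w_j'=w_j+W_{j\iota}\Delta_\iota$. Then

$$n\,\mathbb E[\Psi(w')-\Psi(w)]\le-c\|w\|_q^q+C\|r\|_q^q+Cd^{-q/2}\|z\|_q^q.\tag{8}$$

*Proof.* Write $F=-w+WGw$.

*Step 1: contraction in $\ell^2$.* We use the centering device behind the circle criterion of control theory. Put $\Lambda=(I-\frac\kappa2W)^{-1}$. The spectrum of $\frac\kappa2W$ lies in $[-\kappa,\lambda'/2]$. Therefore $(1+\kappa)^{-1}I\le\Lambda\le2I$, and

$$\big\|\tfrac\kappa2W\Lambda\big\|_{2\to2}\le\vartheta:=\max\Big(\frac\kappa{1+\kappa},\frac{\lambda'}{2-\lambda'}\Big)<1.$$

Write $G=\frac\kappa2(I+G')$, so that $\|G'\|_{2\to2}\le1$. Then $F=-\Lambda^{-1}w+\frac\kappa2WG'w$, and hence

$$\langle\Lambda w,F\rangle\le-(1-\vartheta)\|w\|_2^2.\tag{9}$$

*Step 2: contraction in $\ell^q$ up to an $\ell^2$ term.* Let $y_i=|w_i|$. By (7),

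$$\langle|w|^{q-2}w,F\rangle\le-\|y\|_q^q+\kappa\langle y^{q-1},Ay\rangle+\kappa\|y\|_q^{q-1}\|y\|_1 .$$

Apply Hölder's inequality to the product $y_i^{q-2}\cdot(y_iy_j)$, with probability weights $A_{ij}/n$. Then use $\lambda_2\le\lambda$:

$$\begin{aligned}\langle y^{q-1},Ay\rangle&\le\|y\|_q^{q-2}\langle y^{q/2},Ay^{q/2}\rangle^{2/q}\\&\le\|y\|_q^{q-2}\big(\lambda\|y\|_q^q+\|y\|_{q/2}^q\big)^{2/q}\\&\le\lambda^{1/k}\|y\|_q^q+\|y\|_q^{q-2}\|y\|_{q/2}^2 .\end{aligned}$$

We have $\|y\|_{q/2}\le\|y\|_1^{1/(q-1)}\|y\|_q^{1-1/(q-1)}$ and $\|y\|_1\le\|y\|_2$. Since $\kappa\lambda^{1/k}<1$, Young's inequality gives

$$\langle|w|^{q-2}w,F\rangle\le-c\|w\|_q^q+C\|w\|_2^q.\tag{10}$$

Define $\Psi(w)=\|w\|_q^q+L\langle w,\Lambda w\rangle^{q/2}$. For a large constant $L$, (9) and (10) show that the differential of $\Psi$ satisfies

$$d\Psi(w)[F+r]\le-c\|w\|_q^q+C\|w\|_q^{q-1}\|r\|_q.\tag{11}$$

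*Step 3: the jumps.* In any Hilbert space, for $q\ge2$,

$$|x+v|^q\le|x|^q+q|x|^{q-2}\langle x,v\rangle+C_q\big(|x|^{q-2}|v|^2+|v|^q\big).$$

Apply this to the first term of $\Psi$ site by site, and to the second term in the inner product defined by $\Lambda$. The linear terms contribute $d\Psi(w)[F+r]$ to the left side of (8).

To bound the remainder, put $z^{(i)}_j=|W_{ji}|z_i$. By (7) and Hölder's inequality,

$$\sum_i\big\langle y^{q-2},(z^{(i)})^2\big\rangle\le\frac2d\|w\|_q^{q-2}\|z\|_q^2,\qquad\sum_i\|z^{(i)}\|_2^2\le\frac2d\|z\|_2^2,$$

$$\sum_i\|z^{(i)}\|_2^q\le\sum_i\|z^{(i)}\|_q^q\le2d^{1-q}\|z\|_q^q .$$

So the remainder is at most $Cd^{-1}\|w\|_q^{q-2}\|z\|_q^2+Cd^{1-q}\|z\|_q^q$. Combining this with (11), Young's inequality and $q-1\ge q/2$ proves (8). ∎

## 4. Uniform smoothness of the magnetization

**Proposition 5.** On the set $\Theta=\{(h,\beta):|h|\le H+1,\ 0\le\beta\le b\}$:

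(a) $\mathbb E_{\mu_{h,\beta}}\|W\sigma\|_q^q\le Cd^{-q/2}$ for $2\le q\le2k$.

(b) All partial derivatives of $M$ of order at most $k$ are bounded by $C$.

(c) $M(h,\beta)\to g(h)$ in $C^{k-1}(\Theta)$ as $d\to\infty$, uniformly over $A\in\mathcal A(\lambda,d)$.

*Proof.* Under $\mu_{h,\beta}$, the conditional law of $\sigma_i$ given the other spins is $\nu_{x_i}$, where

$$x_i=h+\beta(W\sigma)_i,\qquad|x_i|\le H+1+2b .$$

Consider the chain that at each step draws an independent uniform site $\iota$ and an independent $U\sim\nu$, and replaces $\sigma_\iota$ by $T(x_\iota,U)$. It preserves $\mu_{h,\beta}$. Since the conditional densities are bounded below, it converges to $\mu_{h,\beta}$ from any initial state, by Doeblin's condition. We apply Lemma 4 conditionally on the past of the chain.

(a) Take $w=W\sigma$ and $\Delta_i=T(x_i,U)-\sigma_i$. Then $|\Delta_i|\le2$, and

$$\mathbb E\Delta_i=g(h)+G_iw_i-\sigma_i,\qquad G_i=\beta\int_0^1D(h+s\beta w_i)\,ds.$$

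By (2), $0\le G_i\le\kappa I$. So Lemma 4 applies with $r_i=g(h)\sum_jW_{ij}=O(1/d)$. In stationarity the left side of (8) has mean zero, which proves (a).

(b) Use the same initial state, sites and variables $U$ for all $(h,\beta)$. The state $\sigma^t$ at time $t$ is then a smooth function of $(h,\beta)$. For a multi-index $\alpha$, put $v_\alpha=\partial^\alpha\sigma^t$ and $w_\alpha=Wv_\alpha$. We claim that

$$\sup_t\mathbb E\|v_\alpha\|_{2k/j}^{2k/j}\le C\qquad\text{whenever }1\le j=|\alpha|\le k.\tag{12}$$

We use induction on $j$. Write $q=2k/j$, $v=v_\alpha$ and $w=w_\alpha$, and let

$$y_i=1+\max_{1\le|\alpha'|<j}|w_{\alpha',i}|^{1/|\alpha'|},$$

with $y_i=1$ if $j=1$. The induction hypothesis and (7) give $\mathbb E\|y^j\|_q^q=\mathbb E\|y\|_{2k}^{2k}\le C$.

Since $|(W\sigma)_i|\le2$, the Leibniz rule gives

$$|\partial^{\alpha'}x_i|\le Cy_i^{|\alpha'|}\quad(1\le|\alpha'|<j),\qquad|\partial^\alpha x_i-\beta w_i|\le Cy_i^j .$$

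The derivatives of $T$ are bounded on the range of the $x_i$. By the chain rule, an update at $i$ therefore replaces $v_i$ by

$$\tilde v_i=\beta\,\partial_xT(x_i,U)\,w_i+J_i,\qquad|J_i|\le Cy_i^j.\tag{13}$$

By (5), Lemma 4 applies to $\Delta_i=\tilde v_i-v_i$, with

$$G_i=\beta D(x_i),\qquad r=W\,\mathbb E_UJ,\qquad z_i=|v_i|+C|w_i|+Cy_i^j .$$

Let $v',w'$ denote the values after one step. Using $\|w\|_q\le2\|v\|_q$, we obtain, conditionally on the past,

$$n\,\mathbb E[\Psi(w')-\Psi(w)]\le-c_1\|w\|_q^q+C_1d^{-1}\|v\|_q^q+C\|y^j\|_q^q .$$

Directly from (13), we also have

$$n\,\mathbb E\big[\|v'\|_q^q-\|v\|_q^q\big]\le-\|v\|_q^q+C_2\|w\|_q^q+C\|y^j\|_q^q .$$

Put $\eta=c_1/C_2$ and take $d\ge2C_1/\eta$. Let $V_t$ be the unconditional expectation of $\Psi(w)+\eta\|v\|_q^q$ at time $t$. Then $V_t\asymp\mathbb E\|v\|_q^q$, and the last two inequalities give

$$V_{t+1}\le(1-c/n)V_t+C/n,\qquad V_0=0.$$

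This proves (12).

By (12), the functions $M_t(h,\beta)=\mathbb E\,\frac1n\sum_i\sigma_i^t$ are bounded in $C^k(\Theta)$, uniformly in $t$. They converge pointwise and boundedly to the smooth function $M$. Their derivatives thus converge as distributions, and $M$ obeys the same bounds.

(c) We have $M=\mathbb E\,\frac1n\sum_ig(x_i)$, so (a) gives $|M-g(h)|\le Cd^{-1/2}$. Now (b) and the Arzelà–Ascoli theorem give (c). ∎

## 5. A local limit theorem

Let $f(h)=\frac1n\log\mathbb E_{\mu_{0,\beta}}e^{h\cdot S}$. Then $\nabla f=M$. Put $\Sigma=\nabla^2f(h)$. By (2), (6) and Proposition 5(c),

$$2c_0I\le\Sigma\le I\qquad(|h|\le H).\tag{14}$$

**Proposition 6.** Let $|h|\le H$ and $0\le\beta\le b$. Under $\mu_{h,\beta}$, the vector $S$ has a continuous density $p_h\le C$, and

$$p_h(nM)=(2\pi n)^{-N/2}(\det\Sigma)^{-1/2}\big(1+O(1/n)\big).$$

*Proof.* Let $X=(S-nM)/\sqrt n$, $\chi(\xi)=\mathbb Ee^{i\xi\cdot X}$ and $R=\sqrt{(4/c_0)\log n}$.

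*Large frequencies.* We write $\mu_{h,\beta}$ as a mixture of product measures by a Hubbard–Stratonovich transformation, as in [BB]. The matrix $\Gamma=\beta(B+I)$ satisfies $0\le\Gamma\le2bI$. Let $Z$ be an independent standard Gaussian vector in $\mathbb R^{Nn}$, and set

$$Y=\Gamma^{1/2}\sigma+Z,\qquad\varphi_i=h+(\Gamma^{1/2}Y)_i.$$

In the joint density of $(\sigma,Y)$, the terms quadratic in $\sigma$ cancel up to a constant. So, given $Y$, the spins are independent with laws $\nu_{\varphi_i}$. Hence

$$|\mathbb Ee^{i\xi\cdot S}|\le\mathbb E\,\Pi(\xi),\qquad\Pi(\xi)=\prod_j|\hat\nu_{\varphi_j}(\xi)| .$$

Put $\rho=2(H+2b+\sqrt{2b/n}\,|Z|)$, where $|Z|$ is the Euclidean norm. Then $\|\varphi\|_2\le\rho/2$, so at least $3n/4$ sites satisfy $|\varphi_j|\le\rho$. Applying (4) and Hölder's inequality to six of these sites gives $\int\Pi\le Ce^{12\rho}$. Since $\mathbb Ee^{12\rho}\le C$, Fourier inversion yields a continuous density $p_h\le C$.

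The event $\{\rho>\rho_0\}=\{|Z|^2>4Nn\}$ has probability at most $e^{-cn}$. By Cauchy–Schwarz, it contributes at most $Ce^{-cn}$ to $\mathbb E\int\Pi$. On its complement, $n/2$ further sites supply the factor $\exp(-c_0n\min(|\xi|^2,1))$, by (4). After rescaling,

$$\int_{|\xi|>R}|\chi|\le\int_{|\xi|>R}e^{-c_0|\xi|^2}d\xi+Cn^{N/2}e^{-cn}\le C/n.\tag{15}$$

*Small frequencies.* Proposition 5 controls only real fields. We transfer this control to the imaginary axis. Fix a unit vector $e$. For real $s$,

$$\log\mathbb Ee^{s\,e\cdot X}=n\big[f(h+se/\sqrt n)-f(h)\big]-s\sqrt n\,e\cdot M.$$

Let $Q$ be the Taylor polynomial of this function at $0$, of degree $k-1$. Its coefficient of $s^j$ is $O(n^{1-j/2})$ for $j\ge2$. Consider the entire function

$$F(z)=e^{-Q(z)}\,\mathbb Ee^{z\,e\cdot X}-1.$$

On the real interval $[-3R,3R]$, Taylor's theorem gives

$$|F|\le CR^kn^{1-k/2}\le Cn^{2-k/2}.$$

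On the disc $|z|\le3R$ we have $Q(z)=\frac12(e\cdot\Sigma e)z^2+O(1)$. Also $|\mathbb Ee^{z\,e\cdot X}|\le\mathbb Ee^{(\operatorname{Re}z)\,e\cdot X}\le Ce^{Q(\operatorname{Re}z)}$. With (14), this gives

$$|F(z)|\le Ce^{(\operatorname{Im}z)^2/2}\le Cn^{18/c_0}.$$

In the upper half-disc of radius $3R$, the harmonic measure of the diameter seen from $iy$ is $1-\frac4\pi\arctan\frac y{3R}$. This is at least $1/2$ for $0\le y\le R$. Since $\log|F|$ is subharmonic, the choice of $k$ gives

$$|F(iy)|\le Cn^{1-k/4+9/c_0}\le C/n\qquad(0\le y\le R).$$

Thus $\chi(ye)=e^{Q(iy)}(1+O(1/n))$. Expanding, for $|\xi|\le R$,

$$\chi(\xi)=e^{-\xi\cdot\Sigma\xi/2}\Big(1-\frac{i\,\nabla^3f(h)[\xi,\xi,\xi]}{6\sqrt n}+O\Big(\frac{1+|\xi|^6}n\Big)\Big).$$

The cubic term is odd and integrates to zero over the ball. By (14) and (15), $\int\chi=(2\pi)^{N/2}(\det\Sigma)^{-1/2}+O(1/n)$. Fourier inversion finishes the proof. ∎

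## 6. Proof of Theorem 1

### The shape of $\Phi$

Let $s_0=\gamma(b+1)$ and $s_1=\gamma(b+2)$. By Proposition 5(c) and the inverse function theorem, as $d\to\infty$,

$$h_\beta(s)\to h_0(s)\quad\text{in }C^7\big([-s_1,s_1]\times[0,b]\big),\tag{16}$$

uniformly in $A$. In particular, $h_\beta(s_1)\le H$, and $\Phi$ has eight bounded derivatives on $[-s_1,s_1]$. Since $h_\beta$ is increasing, we also have $\Phi'\ge1/2$ on $[s_0,1)$.

By (3) and (16),

$$a=N-\beta+o(1),\qquad\partial_\beta a=-1+o(1),\qquad u=\frac{N^2}{4N+8}+o(1),\qquad u_6\asymp1.\tag{17}$$

Hence $a$ has a unique zero $\beta_c=N+o(1)$ in $[0,b]$, and $a\asymp-\delta$.

The function $h_0''(s)/s$ extends to a positive continuous function on $[0,s_1]$. Also $h_\beta''(0)=0$. So (16) gives $\Phi'''(s)\asymp s$ on $[0,s_1]$.

Put $\psi(s)=\Phi'(s)/s=\int_0^1\Phi''(ts)\,dt$. Then $\psi(0)=a$ and $\psi'(s)\asymp s$. Consequently

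$$\Phi(s)\ge\tfrac12as^2+cs^4\qquad(0\le s\le s_1).\tag{18}$$

If $\delta>0$, then $\psi$ has a unique positive zero $m_*$. It satisfies $m_*<s_0$ and is the unique minimizer of $\Phi$ in $[0,1)$. Since $\psi(s)\asymp s^2-m_*^2$ on $[0,s_1]$, on that interval we have

$$m_*^2\asymp\delta,\qquad\Phi''(m_*)=m_*\psi'(m_*)\asymp\delta,\qquad\Phi(s)-\Phi(m_*)\asymp(s^2-m_*^2)^2.\tag{19}$$

### The density of $m$

We have $d\mathbb P_{A,\beta}\propto e^{n\beta|m|^2/2}\,d\mu_{0,\beta}$. So the density $p_m(x)$ of $m$ is a constant multiple of

$$e^{n\beta|x|^2/2}p_0(nx)=\exp\Big(n\Big[\frac\beta2|x|^2+f(h)-h\cdot x\Big]\Big)\,p_h(nx).$$

This identity holds for all $x$ and all $|h|\le H$, so $h$ may be chosen depending on $x$.

For $s=|x|\le s_1$, take $h=h_\beta(s)x/s$. Then $M(h,\beta)=x$ and $h\cdot x-f(h)=\int_0^sh_\beta$. Proposition 6 gives, for a normalizing constant $\mathcal Z$,

$$p_m(x)=\mathcal Z^{-1}\exp\big(-n\Phi(s)+\omega(s)+O(1/n)\big),\tag{20}$$

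where

$$\omega(s)=\tfrac12\log\big(h_\beta'(s)\,(h_\beta(s)/s)^{N-1}\big).$$

The function $\omega$ is even, with four bounded derivatives. Write $\omega(s)=\omega(0)+\omega_2s^2+O(s^4)$.

For $s_1<s\le1$, take $h=h_\beta(s_1)x/s$ instead. Since $p_h\le C$ and $h_\beta(s_1)\ge\beta$, we get

$$p_m(x)\le C\mathcal Z^{-1}n^{N/2}e^{-n\Phi(s_1)}.$$

Compare this with (20) on the shell $s_0\le s\le(s_0+s_1)/2$. Since $\Phi'\ge1/2$ on $[s_0,s_1]$,

$$\mathbb P_{A,\beta}(|m|>s_1)\le Ce^{-cn}.\tag{21}$$

### From densities to exact rates

**Lemma 7.** Let $p,\pi$ be probability densities on $\mathbb R$ or $\mathbb R^N$, with $ce^{-C|y|^4}\le\pi(y)\le Ce^{-c|y|^2}$. Let $E=\{|y|\le\log(1/\varepsilon)\}$. Let $P$ be a nonconstant polynomial in $y$ (on $\mathbb R$) or in $|y|^2$ (on $\mathbb R^N$). Assume that its degree and coefficients are bounded and that its leading coefficient is bounded away from zero. Suppose that

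$$\log\frac p\pi=\text{const}+\varepsilon P+O(\varepsilon)\ \text{ on }E,\qquad\int_{E^c}(1+|y|)\,p\le C\varepsilon\,(1+p(0)).$$

If $\varepsilon$ is sufficiently small, then a variable with density $p$ has law $\pi$ with exact rate $\varepsilon$.

*Proof.* On the unit ball $p\asymp p(0)$, so $p(0)\le C$. Hence $\int_{E^c}(1+|y|)(p+\pi)=O(\varepsilon)$.

On $E$ the quantity $\varepsilon P^2$ is bounded, so $p=c_*\pi\,(1+\varepsilon P+O(\varepsilon))$ for a constant $c_*$. Integrating gives $c_*=1+O(\varepsilon)$. Therefore

$$p-\pi=\varepsilon\pi\,(P+O(1))\quad\text{on }E.$$

It follows that $\int(1+|y|)|p-\pi|\le C\varepsilon$, which bounds both distances from above.

For the lower bound, choose a fixed ball far enough from the origin that $|P|$ exceeds the $O(1)$ term by at least $1$ there. For small $\varepsilon$ this ball lies in $E$, and it contributes at least $c\varepsilon$ to $\int|p-\pi|$. ∎

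In each regime, let $p$ be the density of the normalized variable and $\pi$ the claimed approximation. We will always have $\varepsilon\ge c/n$, and $|y|\le C\sqrt n$ on the support of $p$. So the $O(1/n)$ in (20) is $O(\varepsilon)$. By (21), the tail hypothesis of Lemma 7 follows once we know

$$p(y)\le Cp(0)e^{-c|y|^2}\quad\text{on the region corresponding to }|m|\le s_1.\tag{22}$$

Note also that any error of the form $O(\varepsilon^2(1+|y|^8))$ is $O(\varepsilon)$ on $E$.

**Part 1.** Put $\varepsilon=1/(na^2)\asymp1/(n\delta^2)$, which is small for large $K$. With $y=\sqrt{an}\,x$ we have $s^2=a\varepsilon|y|^2$, and

$$n\Phi(s)=\tfrac12|y|^2+\varepsilon u|y|^4+O(\varepsilon^2|y|^6).$$

Bound (22) follows from (18) and (20). Lemma 7 applies with $P=-u|y|^4+\omega_2a|y|^2$.

**Part 3.** Put $\ell=(n\Phi''(m_*))^{-1/2}$ and $\varepsilon=\ell/m_*\asymp1/(\sqrt n\,\delta)$, which is again small for large $K$. Write $s=m_*+\ell y=m_*(1+\varepsilon y)$. The density of $|m|$ is proportional to $s^{N-1}$ times (20). By (19), $n\ell^4\asymp\varepsilon^2$. Taylor expansion at $m_*$ thus gives the first hypothesis of Lemma 7, with

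$$P=-\frac{m_*\Phi'''(m_*)}{6\,\Phi''(m_*)}\,y^3+\big(N-1+m_*\omega'(m_*)\big)\,y .$$

The leading coefficient has size $\asymp1$, by (19) and $\Phi'''(s)\asymp s$. Also

$$n\big(\Phi(s)-\Phi(m_*)\big)\ge cnm_*^2\ell^2y^2\ge c'y^2,\qquad(s/m_*)^{N-1}\le(1+|y|)^{N-1}.$$

These give (22), so Lemma 7 applies.

**Part 2.** Fix any $K$ large enough for parts 1 and 3, and allow constants to depend on it. Put $\varepsilon=n^{-1/2}$ and $y=n^{1/4}x$. Then $|\sqrt n\,a|\le C$, and

$$n\Phi(s)=\tfrac12\sqrt n\,a|y|^2+u|y|^4+\varepsilon u_6|y|^6+O(\varepsilon^2|y|^8).$$

Bound (22) follows from (18) and (20). For large $n$, Lemma 7 applies with $P=-u_6|y|^6+\omega_2|y|^2$, by (17). Since $n\ge d$, increasing $d_0$ completes the proof of Theorem 1. ∎

## 7. The location of the critical point

*Proof of Theorem 2.* Now $W=B+I/n$, and its columns sum to $1/n$. Fix $h=0$ and $\beta=\beta_c$, and put $s=\beta_c/N$. The equation $a=0$ says that

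$$N\gamma_\beta'(0)=1/s.\tag{23}$$

*Step 1: the susceptibility.* Run the chain of Section 4 from an initial state with law $\mu_{0,\beta}$. Let $v=\partial_{h_1}\sigma^t$ at $h=0$, and let $w=Wv$. At $h=0$ the chain is stationary. So $x=\beta W\sigma$ satisfies $\mathbb E\|x\|_4^4\le Cd^{-2}$ at all times, by Proposition 5(a).

An update at $i$ replaces $v_i$ by $\partial_xT(x_i,U)(e_1+\beta w_i)$. Apply Lemma 4 with $q=2$ and

$$G_i=\beta D(x_i),\qquad r=W\big(D(x_i)e_1\big)_i,\qquad z_i=|v_i|+C(1+|w_i|).$$

Since $D(x_i)=I/N+O(|x_i|^2)$, we have $\mathbb E\|r\|_2^2\le Cd^{-2}$. By (12), $\mathbb E\|z\|_2^2\le C$. Initially $w=0$, so iterating (8) gives $\sup_t\mathbb E\|w\|_2^2\le C/d$.

The functions $M_t$ are uniformly bounded in $C^2$. Hence $\mathbb E\,\frac1n\sum_ie_1\cdot v_i\to\gamma_\beta'(0)$ as $t\to\infty$. The one-step change of this expectation therefore tends to zero, and the update rule gives

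$$\gamma_\beta'(0)=\lim_{t\to\infty}\mathbb E\,\frac1n\sum_ie_1\cdot D(x_i)(e_1+\beta w_i).$$

The term containing $w$ is $O(n^{-1}+d^{-3/2})$. Indeed, $\sum_iw_i=\frac1n\sum_iv_i$, and Cauchy–Schwarz gives $\mathbb E\,\frac1n\sum_i|x_i|^2|w_i|\le Cd^{-3/2}$.

For the other term, rotation invariance gives

$$N\,\mathbb E[e_1\cdot D(x_i)e_1]=\mathbb E\operatorname{tr}D(x_i)=1-\mathbb E|g(x_i)|^2 .$$

Since $|g(x_i)|^2=|x_i|^2/N^2+O(|x_i|^4)$, we conclude that

$$N\gamma_\beta'(0)=1-s^2\,\mathbb E\|W\sigma\|_2^2+O(d^{-3/2}+n^{-1}).\tag{24}$$

*Step 2: the variance of the local fields.* Put $\zeta_i=\sigma_i-g(x_i)$ and $\eta_i=g(x_i)-x_i/N=O(|x_i|^2)$. Then $(I-sW)\sigma=\zeta+\eta$. Since $s\le\kappa$, the matrix $I-sW$ is positive definite with bounded inverse. With $V=W(I-sW)^{-1}$,

$$\mathbb E\|W\sigma\|_2^2=\mathbb E\langle W\sigma,V\zeta\rangle+\mathbb E\langle W\sigma,V\eta\rangle .$$

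The last term is $O(d^{-3/2})$ by Proposition 5(a).

Because $g(x_i)$ is the conditional mean of $\sigma_i$, we have $\mathbb E\,\sigma_j\cdot\zeta_i=0$ for $j\ne i$, and $\mathbb E\,\sigma_i\cdot\zeta_i=1-\mathbb E|g(x_i)|^2$. Also $0\le(WV)_{ii}\le C(W^2)_{ii}\le C/d$. Therefore

$$\mathbb E\|W\sigma\|_2^2=\tau(s)+O(d^{-3/2}),\qquad\tau(s)=\frac1n\operatorname{tr}\big[W^2(I-sW)^{-1}\big].\tag{25}$$

On $[0,\kappa]$, both $\tau$ and $\tau'$ are $O(1/d)$. Equations (23)–(25) first give $s=1+O(1/d)$, and then

$$s=1+\tau(1)+O(d^{-3/2}+n^{-1}).$$

The eigenvalues of $W$ are $1/n$ and $\lambda_j+1/n$ for $j\ge2$. Removing the shifts by $1/n$ changes $\tau(1)$ by $O(1/n)$. ∎

*Proof of Corollary 3.* Choose $b>N$ satisfying (1). For a simple $d$-regular graph, $\frac1n\sum_{j\ge2}\lambda_j^2=\frac1d-\frac1n$. Theorem 2 therefore gives $|\beta_c-N|\le C/d$. It also gives $\beta_c-N\ge c/d$ when $d$ is large and $d/n$ is small.

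If $d_n/\sqrt n\to\infty$, then $\sqrt n\,a(N)\to0$. Part 2 of Theorem 1 and (17) give the complete-graph limit.

Otherwise, along a subsequence, $\sqrt n\,a(N)\to\alpha\in(0,\infty]$ and $u\to u_\infty>0$. If $\alpha=\infty$, part 1 gives $n^{1/4}m\to0$ in probability. If $\alpha<\infty$, part 2 gives a limit with density proportional to $\exp(-\alpha|y|^2/2-u_\infty|y|^4)$. Neither is the complete-graph critical law. ∎
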